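\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\lab}[1]{\textnormal{\texttt{#1}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{table}{section}
\renewcommand{\arraystretch}{1.2}

\title[Eleven modular abelian surfaces with nontrivial $\Sha$]{A short proof that eleven modular abelian surfaces have nontrivial Tate--Shafarevich groups}
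\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frengley and Laird found eleven geometrically simple modular abelian surfaces $A/\QQ$ with $(\ZZ/p\ZZ)^2 \subset \Sha(A/\QQ)$, where $p$ is $5$, $7$, $11$ or $13$. We give a shorter proof of their theorem. Starting from the newforms, it uses entries already stored in the LMFDB and one divisor on each of two auxiliary curves. It needs no regular model, Tamagawa number or descent in genus $2$, and no Fourier coefficient of index above $1000$.
\end{abstract}

\maketitle

\section{Introduction}
The Tate--Shafarevich group $\Sha(A/\QQ)$ of an abelian variety $A/\QQ$ consists of the classes in $H^1(\QQ,A)$ which become trivial over every completion of $\QQ$. A newform $f \in S_2(\Gamma_0(N))$ with coefficient field $K_f$ determines an isogeny class of abelian varieties $A/\QQ$ of dimension $[K_f:\QQ]$ with $\End_\QQ(A) \otimes \QQ = K_f$. We say that these are \emph{attached to} $f$. Our subject is the following theorem of Frengley--Laird~\cite[Theorem~1.1]{FL}, who state it for one genus $2$ Jacobian attached to each $f$.

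\begin{theorem}\label{thm:main}
Let $(p,f)$ be an entry of Table~\ref{tab:main} and let $A/\QQ$ be any principally polarised abelian surface attached to $f$. Then $A$ is geometrically simple and $(\ZZ/p\ZZ)^2$ embeds in $\Sha(A/\QQ)$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{ccc||ccc}
$p$ & $f$ & $K_f$ & $p$ & $f$ & $K_f$\\
\hline
$5$ & \lab{4968.2.a.bf} & $\QQ(\sqrt{41})$ & $7$ & \lab{8475.2.a.r} & $\QQ(\sqrt2)$\\
$5$ & \lab{5056.2.a.ba} & $\QQ(\sqrt6)$ & $7$ & \lab{8976.2.a.bm} & $\QQ(\sqrt2)$\\
$5$ & \lab{8784.2.a.bj} & $\QQ(\sqrt6)$ & $7$ & \lab{9603.2.a.o} & $\QQ(\sqrt2)$\\
$7$ & \lab{3200.2.a.bm} & $\QQ(\sqrt2)$ & $11$ & \lab{9025.2.a.r} & $\QQ(\sqrt5)$\\
$7$ & \lab{5220.2.a.r} & $\QQ(\sqrt{57})$ & $13$ & \lab{6776.2.a.r} & $\QQ(\sqrt3)$\\
$7$ & \lab{8464.2.a.bg} & $\QQ(\sqrt2)$ & & &
\end{tabular}
\caption{The eleven newforms, with their labels in the LMFDB~\cite{LMFDB}. In each case $p$ splits in $K_f$ and does not divide the level.}
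\label{tab:main}
\end{table}

The example of level $3200$ first appeared in work of Frengley~\cite{Fr}. In \cite{FL} each $A$ is paired with a congruent abelian variety $B$ of positive rank, and the visibility theorem of Agashe--Stein~\cite{AS02} and Fisher~\cite{Fi} is applied. That route calls for Fourier coefficients up to a Sturm bound, for $2$-descents and independent points, and for control of the Tamagawa numbers of genus $2$ Jacobians, which is obtained by combining several algorithms.

We keep the partners $B$ and make three changes. A local lemma on two-dimensional Galois representations replaces the visibility theorem and the genus $2$ Tamagawa numbers. The finiteness theorem of Kolyvagin--Logachev replaces the descents and, through the Cassels--Tate pairing, makes one point of infinite order on $B$ sufficient. Finally, comparing the \emph{squares} of two newforms brings the Sturm bound below $1000$. The first two changes give the following criterion.

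\begin{theorem}\label{thm:crit}
Let $A$ and $B$ be attached to newforms $f,g \in S_2(\Gamma_0(N))$, with $A$ principally polarised. Let $p \geq 5$ be a prime not dividing $N$ at which the orders $\End_\QQ(A)$ and $\End_\QQ(B)$ are maximal. Let $\fp$ and $\fq$ be primes of $K_f$ and $K_g$ with completion $\QQ_p$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item\label{h:cong} $a_\ell(f) \bmod \fp$ equals $a_\ell(g) \bmod \fq$ in $\FF_p$ for every prime $\ell$;
\item\label{h:rep} the $G_\QQ$-module $B[\fq]$ is irreducible, and is ramified at each prime $\ell \parallel N$ with $a_\ell(g) = 1$;
\item\label{h:rank} $L(f,1) \neq 0$ and $B(\QQ)$ is infinite.
\end{enumerate}
Then $(\ZZ/p\ZZ)^2$ embeds in $\Sha(A/\QQ)$.
\end{theorem}

The idea of transporting a Selmer group across a congruence is not ours. It is used by Cremona--Mazur~\cite[Appendix]{AS05}, Mazur--Rubin~\cite[Theorem~3.1]{MR} and \v{C}esnavi\v{c}ius~\cite[Theorem~1.1]{Ce}, and we follow the last two at the prime $p$. The closest relatives of Theorem~\ref{thm:crit} are the criterion of Dummigan--Stein--Watkins~\cite{DSW} in higher weight, and Agashe's criterion~\cite[Proposition~2.2]{Ag}, which trades Tamagawa numbers for a hypothesis on congruences with lower level. Our argument at primes with $\ell^2 \mid N$ is an easy case of Carayol's analysis of conductors modulo $p$~\cite{Ca}.

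\subsection{The numerical input}\label{sec:data}
Table~\ref{tab:data} gives the partner $g$ of each $f$ and a few of their Fourier coefficients. Besides these coefficients we use three facts, each of which can be read from the LMFDB.
\begin{enumerate}[label=(D\arabic*)]
\item\label{d:coef} There are primes $\fp$ of $K_f$ and $\fq$ of $K_g$ above $p$ such that $a_\ell(f) \bmod \fp$ equals $a_\ell(g) \bmod \fq$ for all primes $\ell < 1000$. (If $\ell^2 \mid N$ both coefficients vanish, and if $\ell \parallel N$ their common value $\pm1$ is in Table~\ref{tab:data}.)
\item\label{d:L} The form $f$ has analytic rank $0$.
\item\label{d:ell} In the nine cases with $K_g = \QQ$, the optimal elliptic curve $B$ attached to $g$ has positive rank and no rational $p$-isogeny. Five of these curves have a prime of split multiplicative reduction, and their Tamagawa products $c(B)$ are prime to $p$.
\end{enumerate}

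\begin{remark}\label{rmk:scope}
We reduce the numerical content of the proof but do not remove it, and we have not rerun any machine computation. We quote \ref{d:L}, \ref{d:ell} and the case $\ell \nmid N$ of \ref{d:coef} from the computations reported in \cite[\S1.1, \S2, \S4 and Table~B.2]{FL}. Appendix~\ref{sec:table} says how the other entries were obtained.

We also take as given the matching of genus $2$ equations with newform labels, which is due to Costa et al.~\cite{CE} and is certified in \cite[\S2]{FL}. We offer no simplification of that step. It is what makes the Jacobians printed in \cite{FL} instances of Theorem~\ref{thm:main}, and our proof calls on it for the two curves in Lemma~\ref{lem:points}.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:cong} contains the shortened Sturm bound. We prove Theorem~\ref{thm:crit} in Section~\ref{sec:selmer} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:examples}.

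\section{Shortening the Sturm bound}\label{sec:cong}
Let $\mu(N) = N\prod_{\ell \mid N}(1+1/\ell)$. If $N$ has $k$ distinct prime factors, put $s(N) = 2^k+1$ when $4 \mid N$ and $s(N) = 2^k$ otherwise. Sturm~\cite{St} used Atkin--Lehner involutions to improve his bound for newforms of squarefree level. The next lemma is a variant, in which squaring removes the need to know the eigenvalues.

\begin{lemma}\label{lem:sturm}
Suppose that $X_0(N)$ has genus $\gamma \geq 2$ and that $p \nmid 2N$. Let $f,g \in S_2(\Gamma_0(N))$ be newforms, regarded as elements of $\ZZ_p[[q]]$ through embeddings of $K_f$ and $K_g$ in $\QQ_p$. Let $m$ be an integer with $3m\,s(N) \geq \mu(N)$. If $a_\ell(f) \equiv a_\ell(g) \pmod p$ for all primes $\ell \leq m$, then $f \equiv g \pmod p$.
\end{lemma}

\begin{proof}
Since $p \nmid N$, the curve $X_0(N)$ has a smooth proper model over $\ZZ_p$. On its special fibre the cusps remain distinct and $q$ is a local parameter at $\infty$ (see \cite{DR}). By the $q$-expansion principle, $\omega_f = f\,dq/q$ and $\omega_g = g\,dq/q$ are regular differentials on this model. Let $\eta$ be the reduction of the quadratic differential $\omega_f^2 - \omega_g^2$. The Hecke recursions give $a_n(f) \equiv a_n(g)$ for $n \leq m$, so $\eta$ vanishes to order at least $m$ at $\infty$.

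Each Atkin--Lehner involution multiplies $\omega_f$ and $\omega_g$ by signs. When $4 \mid N$ so does the involution $z \mapsto z + 1/2$, because the coefficients of even index vanish. These involutions are defined over $\QQ$, so they extend to the smooth model, and they fix $\eta$. The Atkin--Lehner involutions carry $\infty$ to the $2^k$ cusps $1/d$ with $d \mid N$ and $\gcd(d,N/d) = 1$. One of these is the cusp $0$, which the last involution carries to the further cusp $1/2$ when $4 \mid N$.

Thus $\eta$ has at least $m\,s(N) \geq \mu(N)/3$ zeros, counted with multiplicity. The genus formula gives $\mu(N)/3 > 4\gamma - 4$, so $\eta = 0$. Hence $f \equiv \pm g \pmod p$, and the sign is $+$ because $a_1(f) = a_1(g) = 1$.
\end{proof}

\section{Comparing Selmer groups and Theorem~\ref{thm:crit}}\label{sec:selmer}
We work under the hypotheses of Theorem~\ref{thm:crit}. Let $(J,h)$ be either $(A,f)$ or $(B,g)$, and let $e \in \End_\QQ(J) \otimes \ZZ_p$ be the idempotent belonging to $\fp$ or $\fq$ respectively. Put
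\[
W = eJ[p^\infty] \cong (\QQ_p/\ZZ_p)^2, \qquad V = W[p],
\]
so that $V$ is $A[\fp]$ or $B[\fq]$. Let $\rho \colon G_\QQ \to \GL_2(\ZZ_p)$ describe the action on $W$, and let $I_\ell \subset G_\ell$ be inertia and decomposition groups at $\ell$. We use the following standard properties of $\rho$ (see \cite[Theorem~3.1]{DDT}).
\begin{itemize}[leftmargin=7mm]
\item Its determinant is the cyclotomic character, its conductor away from $p$ is $N$, and $\tr\rho(\Frob_\ell) = a_\ell(h)$ for $\ell \nmid pN$.
\item If $\ell \parallel N$, there is a $G_\ell$-stable subgroup $W' \cong \QQ_p/\ZZ_p$ of $W$ which is fixed pointwise by $I_\ell$. On $W/W'$ the group $G_\ell$ acts by the unramified character $\Frob_\ell \mapsto a_\ell(h) = \pm1$.
\end{itemize}

By \ref{h:cong}, the irreducibility in \ref{h:rep}, and the theorems of Chebotarev and Brauer--Nesbitt, we may identify $A[\fp]$ with $B[\fq]$. Since $p$ is odd, \ref{h:cong} also gives $a_\ell(f) = a_\ell(g)$ for $\ell \parallel N$. So for either choice of $J$, the module $V$ is ramified at each $\ell \parallel N$ with $a_\ell(h) = 1$.

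For a place $v$ of $\QQ$, let $L_v(J) \subset H^1(\QQ_v,V)$ be the image of $e(J(\QQ_v)/pJ(\QQ_v))$ under the Kummer map.

\begin{lemma}\label{lem:local}
For every prime $\ell \neq p$, the group $L_\ell(J)$ is the unramified subgroup of $H^1(\QQ_\ell,V)$.
\end{lemma}

\begin{proof}
Write $G = G_\ell$ and $I = I_\ell$. The group $J(\QQ_\ell)$ is the product of $\ZZ_\ell^{\dim J}$ and a finite group. Therefore $W^G$ is finite and
\[
e(J(\QQ_\ell)/pJ(\QQ_\ell)) = W^G/pW^G .
\]
This group has order $|V^G|$, as does the unramified subgroup $V^I/(\Frob_\ell - 1)V^I$. So it suffices to show that the Kummer class of each point of $W^G$ is unramified, and this follows once we know that $W^G \subset pW^I$.

\emph{The case $\ell \nmid N$.} Here $W^I = W$, which is divisible.

\emph{The case $\ell \parallel N$.} Since $W' = pW' \subset pW^I$, it is enough to show that $W^G \subset W'$. If $a_\ell(h) = -1$, this holds because $(W/W')^G = 0$. If $a_\ell(h) = 1$, then $V$ is ramified, so $V^I = W'[p]$. The divisible group $W'$ has a complement in $W^I$, and this complement has no element of order $p$. Hence $W^I = W'$.

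\emph{The case $\ell^2 \mid N$.} We show that $V^I = 0$, and hence that $W^I = 0$. Let $\sigma \in I$. By Grothendieck's monodromy theorem the eigenvalues of $\rho(\sigma)$ are roots of unity, say $\zeta$ and $\zeta^{-1}$. They have degree at most $2$ over $\QQ_p$, whereas $[\QQ_p(\mu_p):\QQ_p] = p-1 > 2$. So the order of $\zeta$ is prime to $p$. If $V^I \neq 0$ then $\zeta$ reduces to $1$, which forces $\zeta = 1$. Then $\rho(I)$ is unipotent, so the conductor exponent of $\rho$ at $\ell$ is at most $1$. This contradicts $\ell^2 \mid N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We claim that $L_v(A) = L_v(B)$ for every $v$. For finite $v \neq p$ this is Lemma~\ref{lem:local}, and $H^1(\mathbb{R},V) = 0$. At $p$ the variety $J$ extends to an abelian scheme $\mathcal{J}/\ZZ_p$. Lang's theorem gives $H^1(\ZZ_p,\mathcal{J}) = 0$, so the Kummer sequence shows that $L_p(J)$ is the image of $H^1_{\mathrm{fppf}}(\ZZ_p, e\mathcal{J}[p])$. For $p$ odd, passage to the generic fibre is fully faithful on commutative finite flat $\ZZ_p$-group schemes of $p$-power order~\cite[Corollaire~3.3.6]{Ra}. Thus $L_p(J)$ depends only on $V$, and the claim follows.

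The Selmer groups of $A$ and $B$ in $H^1(\QQ,V)$ are therefore the same group $\Sel$. For both choices of $J$ there is an exact sequence
\[
0 \longrightarrow e(J(\QQ)/pJ(\QQ)) \longrightarrow \Sel \longrightarrow e\,\Sha(J/\QQ)[p] \longrightarrow 0 .
\]
Take $J = B$. Since $B(\QQ) \otimes \QQ$ is a nonzero $K_g$-vector space, the finitely generated $\ZZ_p$-module $e(B(\QQ) \otimes \ZZ_p)$ is nonzero. Hence $\Sel \neq 0$.

Now take $J = A$. Since $L(f,1) \neq 0$, both $A(\QQ)$ and $\Sha(A/\QQ)$ are finite, by the theorem of Kolyvagin--Logachev~\cite{KL} (see also \cite[\S14]{Ka}). As $V$ is irreducible, $A(\QQ)$ has no $\fp$-torsion, so the left-hand term vanishes. Hence $\Sha(A/\QQ)[p] \neq 0$.

Because $A$ is principally polarised and $\Sha(A/\QQ)$ is finite, the Cassels--Tate pairing on $\Sha(A/\QQ)$ is nondegenerate and antisymmetric~\cite{Fl}. It is alternating on the $p$-primary part, as $p$ is odd. That part is nonzero, so it is not cyclic, and it contains $(\ZZ/p\ZZ)^2$.
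\end{proof}

\section{Checking the examples and Theorem~\ref{thm:main}}\label{sec:examples}
Two of the partners are surfaces. After completing the square in the equations of \cite[Table~B.3]{FL}, the curves whose Jacobians are attached to \lab{9603.2.a.m} and \lab{9025.2.a.n} are, respectively,
\begin{align*}
C_1 \colon y^2 &= 8841x^6 - 24984x^5 + 28920x^4 - 17622x^3 + 5988x^2 - 1080x + 81,\\
C_2 \colon y^2 &= 3025x^6 - 10330x^5 + 14705x^4 - 11090x^3 + 4630x^2 - 1000x + 85.
\end{align*}

\begin{lemma}\label{lem:points}
The Jacobians of $C_1$ and $C_2$ have rational points of infinite order.
\end{lemma}

\begin{proof}
The two points $(1/4, \pm 51/64)$ of $C_1$ reduce to the same smooth point modulo $17$. The two points at infinity of $C_2$, where $y/x^3 = \pm55$, reduce to the same smooth point modulo $11$. In each case the difference is a nonzero point of the Jacobian lying in the kernel of reduction. At an odd prime this kernel is torsion-free.
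\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ and $r \nmid pN$ be as in Table~\ref{tab:data}, and let $t$ and $n$ be the trace and norm of $a_r(f)$.

\emph{Simplicity.} The reduction of $A$ at $r$ has Weil polynomial
\[
X^4 - tX^3 + bX^2 - rtX + r^2, \qquad b = n + 2r .
\]
It is ordinary because $r \nmid n$. It is irreducible because a root $\pi$ is not real, while $\pi + r/\pi$ generates a real quadratic field. By Howe--Zhu~\cite[Theorem~6]{HZ}, a simple ordinary abelian surface with this Weil polynomial is geometrically simple unless $t^2 \in \{0,\ b+r,\ 2b,\ 3b-3r\}$. This happens in no row of the table. So the reduction is geometrically simple, and therefore so is $A$.

\emph{Endomorphisms.} The element $a_r(f) \in \End_\QQ(A) \otimes \QQ$ acts on $T_p(A) \otimes \QQ_p$ as $\Frob_r + r\Frob_r^{-1}$. It therefore preserves $T_p(A)$, and so lies in $\End_\QQ(A) \otimes \ZZ_p$. Since $p \nmid t^2 - 4n$, the order $\End_\QQ(A)$ is maximal at $p$. If $K_g = \QQ$, let $B$ be the curve in \ref{d:ell}. Otherwise $K_g = K_f$, and we choose $B$ in the isogeny class attached to $g$ with $\End_\QQ(B)$ maximal. Take $\fp$ and $\fq$ from \ref{d:coef}. It remains to check the three hypotheses of Theorem~\ref{thm:crit}.

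\emph{Hypothesis \ref{h:cong}.} The levels $3200$, $5056$ and $8464$ have $s(N) = 5$ and $\mu(N) \leq 13248$. The level $9025$ has $s(N) = 4$ and $\mu(N) = 11400$. The other seven have $s(N) \geq 8$ and $\mu(N) \leq 20736$. In all cases $\mu(N) \leq 3000\,s(N)$, so \ref{d:coef} and Lemma~\ref{lem:sturm} with $m = 1000$ give \ref{h:cong}.

\emph{Hypothesis \ref{h:rep}.} Suppose that $B$ is an elliptic curve. Then $B[p]$ is irreducible by \ref{d:ell}. If $\ell \parallel N$ and $a_\ell(g) = 1$, then $B/\QQ_\ell$ is a Tate curve. The valuation of its parameter divides $c(B)$ and so is prime to $p$. Hence $B[p]$ is ramified at $\ell$.

At the levels $9603$ and $9025$ there is no $\ell \parallel N$ with $a_\ell(g) = 1$. At level $9603$ we have $a_{17}(g) = \pm2\sqrt2$, so the characteristic polynomial of $\Frob_{17}$ on $B[\fq]$ has discriminant $-60$, a nonsquare modulo $7$. At level $9025$ we have $a_2(f) = \pm\sqrt5$, so by \ref{h:cong} that of $\Frob_2$ has discriminant $-3$, a nonsquare modulo $11$. Thus $B[\fq]$ is irreducible in both cases.

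\emph{Hypothesis \ref{h:rank}.} This follows from \ref{d:L}, \ref{d:ell} and Lemma~\ref{lem:points}.
\end{proof}

\appendix
\section{Table of data}\label{sec:table}

\subsection*{Reading the table}
The fourth column of Table~\ref{tab:data} lists the primes $\ell \parallel N$, with the sign of $a_\ell(f) = a_\ell(g)$ as a superscript. The fifth gives $c(B)$ when one of these signs is $+$. The last three give the auxiliary prime $r$, the coefficient $a_r(f)$, and its trace and norm.

\begin{table}[ht]
\centering
\small
\begin{tabular}{cll|cc|ccc}
$p$ & $f$ & $g$ & $\ell \parallel N$ & $c(B)$ & $r$ & $a_r(f)$ & $(t,n)$\\
\hline
$5$ & \lab{4968.2.a.bf} & \lab{4968.2.a.a} & $23^-$ & & $11$ & $(5\pm\sqrt{41})/2$ & $(5,-4)$\\
$5$ & \lab{5056.2.a.ba} & \lab{5056.2.a.d} & $79^+$ & $4$ & $13$ & $-2\pm2\sqrt6$ & $(-4,-20)$\\
$5$ & \lab{8784.2.a.bj} & \lab{8784.2.a.a} & $61^-$ & & $11$ & $-2\pm\sqrt6$ & $(-4,-2)$\\
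$7$ & \lab{3200.2.a.bm} & \lab{3200.2.a.a} & none & & $3$ & $1\pm\sqrt2$ & $(2,-1)$\\
$7$ & \lab{5220.2.a.r} & \lab{5220.2.a.a} & $5^-,29^+$ & $24$ & $11$ & $(3\pm\sqrt{57})/2$ & $(3,-12)$\\
$7$ & \lab{8464.2.a.bg} & \lab{8464.2.a.d} & none & & $11$ & $2\pm\sqrt2$ & $(4,2)$\\
$7$ & \lab{8475.2.a.r} & \lab{8475.2.a.a} & $3^+,113^-$ & $36$ & $2$ & $1\pm\sqrt2$ & $(2,-1)$\\
$7$ & \lab{8976.2.a.bm} & \lab{8976.2.a.a} & $3^-,11^+,17^-$ & $4$ & $5$ & $2\pm\sqrt2$ & $(4,2)$\\
$7$ & \lab{9603.2.a.o} & \lab{9603.2.a.m} & $11^-,97^-$ & & $2$ & $-1\pm\sqrt2$ & $(-2,-1)$\\
$11$ & \lab{9025.2.a.r} & \lab{9025.2.a.n} & none & & $7$ & $1\pm\sqrt5$ & $(2,-4)$\\
$13$ & \lab{6776.2.a.r} & \lab{6776.2.a.b} & $7^+$ & $32$ & $3$ & $1\pm\sqrt3$ & $(2,-2)$
\end{tabular}
\caption{Data for the proof of Theorem~\ref{thm:main}. We also use $a_{17}(g) = \pm2\sqrt2$ at level $9603$ and $a_2(f) = \pm\sqrt5$ at level $9025$.}
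\label{tab:data}
\end{table}

\subsection*{Sources of the entries}
Every entry can be confirmed by lookup in the LMFDB. We took the labels and $c(B)$ from \cite[Table~B.2]{FL}. We computed the displayed coefficients at good primes by hand from the reductions of the curves in \cite[Table~B.3]{FL}, and the signs for $f$ from their nodal reductions. We computed the signs for $g$ in the same way at the levels $5056$, $5220$, $6776$ and $9603$. The remaining signs for $g$ we inferred rather than looked up: there $\ell \not\equiv -1 \pmod p$, so the congruences reported in \cite{FL} determine them through the trace $(1+\ell)a_\ell$ of $\Frob_\ell$.

\begin{thebibliography}{99}

\bibitem{Ag} A.~Agashe, \emph{Visibility and the Birch and Swinnerton-Dyer conjecture for analytic rank zero}, arXiv:0908.3823.

\bibitem{AS02} A.~Agashe and W.~Stein, \emph{Visibility of Shafarevich--Tate groups of abelian varieties}, J. Number Theory \textbf{97} (2002), 171--185.

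\bibitem{AS05} A.~Agashe and W.~Stein, \emph{Visible evidence for the Birch and Swinnerton-Dyer conjecture for modular abelian varieties of analytic rank zero}, with an appendix by J.~Cremona and B.~Mazur, Math. Comp. \textbf{74} (2005), 455--484.

\bibitem{Ca} H.~Carayol, \emph{Sur les repr\'esentations galoisiennes modulo $\ell$ attach\'ees aux formes modulaires}, Duke Math. J. \textbf{59} (1989), 785--801.

\bibitem{Ce} K.~\v{C}esnavi\v{c}ius, \emph{Selmer groups as flat cohomology groups}, J. Ramanujan Math. Soc. \textbf{31} (2016), 31--61.

\bibitem{CE} E.~Costa, N.~Elkies, S.~Hashimoto, A.~Jha, K.~Martin, B.~Poonen and J.~Voight, database of curves with modular Jacobians, as cited in \cite{FL}.

\bibitem{DDT} H.~Darmon, F.~Diamond and R.~Taylor, \emph{Fermat's Last Theorem}, Current Developments in Mathematics 1995, International Press, 1--154.

\bibitem{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

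\bibitem{DSW} N.~Dummigan, W.~Stein and M.~Watkins, \emph{Constructing elements in Shafarevich--Tate groups of modular motives}, London Math. Soc. Lecture Note Ser. \textbf{303}, Cambridge Univ. Press, 2003, 91--118.

\bibitem{Fi} T.~Fisher, \emph{Visualizing elements of order $7$ in the Tate--Shafarevich group of an elliptic curve}, LMS J. Comput. Math. \textbf{19} (2016), suppl.~A, 100--114.

\bibitem{Fl} M.~Flach, \emph{A generalisation of the Cassels--Tate pairing}, J. Reine Angew. Math. \textbf{412} (1990), 113--127.

\bibitem{Fr} S.~Frengley, \emph{Explicit $7$-torsion in the Tate--Shafarevich groups of genus $2$ Jacobians}, as cited in \cite{FL}.

\bibitem{FL} S.~Frengley and D.~Laird, \emph{Modular abelian surfaces of small conductor with nontrivial Tate--Shafarevich groups}, arXiv:2602.19813, version of July 23, 2026.

\bibitem{HZ} E.~W. Howe and H.~J. Zhu, \emph{On the existence of absolutely simple abelian varieties of a given dimension over an arbitrary field}, J. Number Theory \textbf{92} (2002), 139--163.

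\bibitem{Ka} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem{KL} V.~A. Kolyvagin and D.~Yu. Logachev, \emph{Finiteness of the Shafarevich--Tate group and the group of rational points for some modular abelian varieties}, Leningrad Math. J. \textbf{1} (1990), 1229--1253.

\bibitem{LMFDB} The LMFDB Collaboration, \emph{The $L$-functions and modular forms database}, \url{https://www.lmfdb.org}.

\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Selmer companion curves}, Trans. Amer. Math. Soc. \textbf{367} (2015), 401--421.

\bibitem{Ra} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem{St} J.~Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. \textbf{1240}, Springer, 1987, 275--280.

\end{thebibliography}

\end{document}
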